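\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\title[Group pairs under arbitrary quasi-isometries]{Finiteness properties of group pairs under\\ arbitrary quasi-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\numberwithin{equation}{section}
\newcommand{\enum}{\rm{(\roman*)}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfFP}{\mathsf{FP}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calF}{\mathcal{F}}
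\newcommand{\calFP}{\mathcal{F}\langle\mathcal{P}\rangle}
\newcommand{\calFQ}{\mathcal{F}\langle\mathcal{Q}\rangle}
\DeclareMathOperator{\hdist}{hdist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}

\begin{document}

\begin{abstract}
We determine exactly when a quasi-isometry of group pairs preserves the finiteness properties $\sfF_n$ and $\sfFP_n$. Relative finite presentability is always preserved, which answers a question of Hughes, Mart\'inez-Pedroza, and S\'anchez Salda\~na. For every $n\ge 3$ invariance fails, but it is restored by a canonical finite-index modification of the peripheral subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Finiteness properties measure how economically a group can be described by a classifying space or by a projective resolution. Alonso~\cite{Alonso} showed that they depend only on large-scale geometry: the types $\sfF_n$ and $\sfFP_n$ pass from a finitely generated group to its quasi-retracts. Li and S\'anchez Salda\~na~\cite{LS} extended this to group pairs, assuming that the retraction returns every peripheral coset to itself, and left open what happens for a general quasi-isometry of pairs. We give a complete answer.

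All groups are discrete and $R$ is a non-zero ring with unit. A module is \emph{of type $\sfFP_m$} if it has a projective resolution whose terms in degrees $\le m$ are finitely generated. A group $G$ is \emph{of type $\sfFP_m(R)$} if the trivial $RG$-module $R$ is of type $\sfFP_m$. This is no condition for $m=0$ and means finite generation for $m=1$. We omit $R$ from the notation when $R=\IZ$.

\subsection*{Finiteness properties of group pairs}

We follow the definitions of~\cite{LS}, except that our groups need not be finitely generated.

\begin{defn}
A \emph{group pair} $(G,\calP)$ is a group $G$ with a non-empty finite collection $\calP$ of subgroups, repetitions being allowed. We write $G/\calP=\coprod_{P\in\calP}G/P$ and call its elements \emph{cosets}. Cosets of different members of $\calP$ count as different, even if they are equal as subsets of $G$. We write $1P$ for the base point of $G/P$, and $G_A$ for the stabiliser of a coset $A$. Let $\Delta_{G/\calP}$ be the kernel of the augmentation $R[G/\calP]\to R$, and let $n\ge1$.
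\begin{itemize}
\item The pair is \emph{of type $\sfFP_n(R)$} if the $RG$-module $\Delta_{G/\calP}$ is of type $\sfFP_{n-1}$.
\item The pair is \emph{of type $\sfF_n$} if $G/\calP$ is a subcomplex of a contractible $G$-CW-complex with cocompact $n$-skeleton whose other cells have trivial stabilisers.
\end{itemize}
\end{defn}

For finitely generated $G$, type $\sfF_2$ is equivalent to $G$ being finitely presented relative to $\calP$ \cite[Section~1 and Theorem~3.8]{LS}. To treat both kinds of properties at once, we let $\sfX_n$ stand for either $\sfFP_n(R)$ or $\sfF_n$. \emph{In the second case it is understood that $R=\IZ$.}

\subsection*{Quasi-isometry of group pairs}

The standard notion is the following~\cite{HMS}.

\begin{defn}
Let $(G,\calP)$ and $(H,\calQ)$ be group pairs with $G$ and $H$ finitely generated. A quasi-isometry $q\colon G\to H$ is a \emph{quasi-isometry of pairs} if, for some constant $M$, every $A\in G/\calP$ and every $B\in H/\calQ$ occurs in the relation
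\[
\{(A,B)\in G/\calP\times H/\calQ \mid \hdist(q(A),B)<M\},
\]
where $\hdist$ is the Hausdorff distance. It is \emph{strong} if $M$ can be chosen so that this relation contains the graph of a bijection.
\end{defn}

We work with a much weaker notion. A function $u\colon G\to H$ between arbitrary groups is \emph{bornologous} if the set $\{u(g)^{-1}u(gs)\mid g\in G\}$ is finite for every $s\in G$. Two functions $u,u'$ are \emph{close} if $\{u(g)^{-1}u'(g)\mid g\in G\}$ is finite. A \emph{coarse retraction of groups} $(u,v)$ consists of bornologous functions $u\colon G\to H$ and $v\colon H\to G$ with $vu$ close to $\id_G$.

\begin{defn}\label{defn:retraction}
A \emph{map of pairs} $f=(f_1,f_2)\colon (G,\calP)\to(H,\calQ)$ consists of a bornologous function $f_1\colon G\to H$ and a function $f_2\colon G/\calP\to H/\calQ$ such that, for some finite set $M\subset H$,
\[
f_1(A)\subset f_2(A)M\qquad\text{for all }A\in G/\calP.
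\]
It is \emph{two-sided} if $M$ can be chosen so that also $f_2(A)\subset f_1(A)M$ for all $A$.

A \emph{coarse retraction of pairs} $(f,r)$ consists of maps of pairs $f\colon(G,\calP)\to(H,\calQ)$ and $r\colon(H,\calQ)\to(G,\calP)$ with $r_1f_1$ close to $\id_G$. We then call $(G,\calP)$ a \emph{coarse retract} of $(H,\calQ)$, and a \emph{two-sided} one if $f$ and $r$ are two-sided. A member $P\in\calP$ is \emph{moved} if $r_2f_2(A)\neq A$ for some $A\in G/P$.
\end{defn}

For finitely generated groups, bornologous means coarsely Lipschitz, and quasi-isometric pairs are two-sided coarse retracts of each other (Lemma~\ref{lem:QI}). The quasi-retractions of~\cite{LS} are the two-sided coarse retractions that move no subgroup. In these terms, the main result of that paper reads as follows.

\begin{thm}[Li--S\'anchez Salda\~na {\cite[Theorem~1.5]{LS}}]\label{thm:LS}
Let $G$ and $H$ be finitely generated and let $n\ge2$. Suppose that $(G,\calP)$ is a two-sided coarse retract of $(H,\calQ)$ and that no subgroup is moved. If $(H,\calQ)$ is of type $\sfX_n$, then so is $(G,\calP)$. In particular, type $\sfX_n$ is invariant under strong quasi-isometry of pairs.
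\end{thm}

They leave open whether the word ``strong'' can be removed. For relative finite presentability, this had been asked by Hughes, Mart\'inez-Pedroza, and S\'anchez Salda\~na \cite[Question~1.2]{HMS}.

\subsection*{Quasi-isometry invariance}

The answer depends on the subgroups that lie within bounded distance of another coset.

\begin{defn}
Let $(G,\calP)$ be a group pair. A member $P\in\calP$ is
\begin{itemize}
\item \emph{subordinate} if a finite-index subgroup of $P$ fixes a coset $B\neq 1P$;
\item \emph{duplicated} if $P$ is commensurable with $G_B$ for some coset $B\neq 1P$.
\end{itemize}
The \emph{partial refinement} $\calP^\sharp$ is obtained in two steps. First, every member of $\calP$ that has finite index in its commensurator is replaced by that commensurator. Then only one member of each conjugacy class is kept.
\end{defn}

Duplicated subgroups are subordinate. The partial refinement is a variant of the refinement of~\cite{HMS}, in which all members are replaced by their commensurators. Our main result removes the additional hypotheses of Theorem~\ref{thm:LS} and gives a necessary and sufficient condition.

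\begin{thm}[Theorems~\ref{thm:FP} and~\ref{thm:F}]\label{thm:main}
Let $n\ge1$. Let $(G,\calP)$ be a coarse retract of a group pair $(H,\calQ)$ of type $\sfX_n$. The following are equivalent:
\begin{enumerate}[label=\enum]
\item The pair $(G,\calP)$ is of type $\sfX_n$;
\item Every subordinate $P\in\calP$ is of type $\sfFP_{n-1}(R)$;
\item Every moved $P\in\calP$ is of type $\sfFP_{n-1}(R)$.
\end{enumerate}
\end{thm}

The condition on the subgroups is homological even when $\sfX_n=\sfF_n$. Theorem~\ref{thm:LS} is the case in which~(iii) is vacuous. For quasi-isometries we obtain the following.

\begin{thm}[Theorem~\ref{thm:two-sided}]\label{thm:QI}
Let $n\ge 1$, let $(G,\calP)$ and $(H,\calQ)$ be quasi-isometric pairs, and let $(H,\calQ)$ be of type $\sfX_n$. Then:
\begin{enumerate}[label=\enum]
\item The pair $(G,\calP)$ is of type $\sfX_n$ if and only if every duplicated $P\in\calP$ is of type $\sfFP_{n-1}(R)$;
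\item The pair $(G,\calP^\sharp)$ is of type $\sfX_n$;
\item All pairs quasi-isometric to $(H,\calQ)$ are of type $\sfX_n$ if and only if $H$ is of type $\sfFP_{n-1}(R)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:answers}
For pairs of finitely generated groups, the following hold:
\begin{enumerate}[label=\enum]
\item Relative finite presentability and type $\sfFP_2(R)$ are invariant under quasi-isometry of pairs;
\item For every $n\ge3$, neither type $\sfF_n$ nor type $\sfFP_n$ is invariant under quasi-isometry of pairs;
\item For every $n\ge1$, if $(G,\calP)$ and $(H,\calQ)$ are quasi-isometric, then $(G,\calP^\sharp)$ is of type $\sfX_n$ if and only if $(H,\calQ^\sharp)$ is.
\end{enumerate}
\end{cor}

This settles both questions above. The counterexamples in~(ii) can be taken torsion-free, with a single peripheral subgroup, and quasi-isometric to a relatively hyperbolic pair (Example~\ref{ex:counter}). We also prove a version of Theorem~\ref{thm:main} for the relative cohomological dimension (Theorem~\ref{thm:cd}).

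The homological part of the proof does not use Rips complexes. We show that type $\sfFP_m$ passes to ``coarse summands'' of arbitrary modules (Proposition~\ref{prop:summand}). Then $\Delta_{G/\calP}$ is a coarse summand of $\Delta_{H/\calQ}$ and the modules $R[G/P]$ with $P$ moved. Conversely, for subordinate $P$, a colouring argument makes $R[G/P]$ a coarse summand of three copies of $\Delta_{G/\calP}$. The idea of doing homological algebra with non-equivariant maps of bounded displacement is not new. Our controlled maps are a variant of the finite displacement maps of Margolis~\cite{Margolis}, who builds on work of Gersten and of Kapovich--Kleiner. For type $\sfF_2$, we use an ordered version of the unicone Rips complex of~\cite{LS} and push loops off the moved cone vertices.

\subsection*{Bredon finiteness properties for families}

Let $\calFP$ be the family of all subgroups of conjugates of members of $\calP$. In \cite[Corollary~4.16]{LS}, the Bredon finiteness properties for these families are shown to pass to quasi-retracts when both collections are malnormal and without repetitions. We need no condition on $\calQ$, and only a weaker condition on $\calP$ (Definition~\ref{defn:saturated}), which also holds for all collections of root-closed subgroups.

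\begin{thm}[Theorem~\ref{thm:Bredon}]
Let $n\ge1$ and let $(G,\calP)$ be a coarse retract of $(H,\calQ)$, where $\calP$ is saturated. If $H$ is of type $\calFQ$-$\sfFP_n$ (resp.\ $\calFQ$-$\sfF_n$), then $G$ is of type $\calFP$-$\sfFP_n$ (resp.\ $\calFP$-$\sfF_n$).
\end{thm}

Without saturation, this fails even for strong quasi-isometries (Example~\ref{ex:lamplighter}).

\section{Coarse geometry of group pairs}

We first introduce a notion of control that applies to sets and modules alike.

\begin{defn}
Let $u\colon G\to H$ be bornologous, let $X$ be a $G$-set, and let $Y$ be an $H$-set. A function $\varphi\colon X\to Y$ is \emph{controlled over $u$} if for every $x\in X$, the set
\[
D_u(\varphi,x)\coloneqq\{u(g)^{-1}\varphi(gx)\mid g\in G\}
\]
is finite.
\end{defn}

Equivariant maps are controlled over $\id_G$, and $u$ is controlled over itself. Control is preserved when the domain or codomain is restricted to an invariant subset.

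\begin{lem}\label{lem:control}
Let $u\colon G\to H$ and $v\colon H\to K$ be bornologous.
\begin{enumerate}[label=\enum]
\item If $\varphi\colon X\to Y$ is controlled over $u$ and $\psi\colon Y\to Z$ is controlled over $v$, then $\psi\varphi$ is controlled over $vu$.
\item If $u'$ is close to $u$, then $u'$ is bornologous and every map controlled over $u$ is controlled over $u'$.
\item A controlled map sends each $G$-orbit into finitely many $H$-orbits. Finite tuples of maps controlled over $u$ are controlled over $u$, and so are finite sums if the codomain is a module.
\item An $R$-linear map $\varphi$ from an $RG$-module to an $RH$-module is controlled over $u$ as soon as $D_u(\varphi,x)$ is finite for all $x$ in an $RG$-generating set.
\end{enumerate}
\end{lem}
\begin{proof}
For~(i), the set $D_{vu}(\psi\varphi,x)$ lies in the union of the sets $D_v(\psi,y)$ for $y\in D_u(\varphi,x)$. Parts~(ii) and~(iii) follow directly from the definitions. For~(iv), we have $D_u(\varphi,sx)\subset D_u(u,s)\cdot D_u(\varphi,x)$ for $s\in G$. Hence the elements $x$ with $D_u(\varphi,x)$ finite form an $RG$-submodule.
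\end{proof}

For subsets $X,Y\subset G$, write $X\preceq Y$ if $X\subset YE$ for some finite set $E\subset G$, and $X\sim Y$ if $X\preceq Y\preceq X$. If $u\colon G\to H$ is bornologous and $E\subset G$ is finite, then the finite set $E'=\bigcup_{s\in E}D_u(u,s)$ satisfies $u(XE)\subset u(X)E'$ for all $X\subset G$. Thus $u$ preserves $\preceq$. For the same reason, (two-sided) maps of pairs and (two-sided) coarse retractions can be composed.

Since $\calP$ is finite, \emph{a finite subset of $G$ meets only finitely many cosets}. For $\Sigma\subset G/\calP$, we write $G_\Sigma=\bigcap_{A\in\Sigma}G_A$. The next lemma is standard, compare \cite[Section~2.2]{MSW}.

\begin{lem}\label{lem:cosets}
Let $(G,\calP)$ be a group pair and let $A,B\in G/\calP$.
\begin{enumerate}[label=\enum]
\item A subgroup $K\le G$ satisfies $K\preceq B$ if and only if the $K$-orbit of $B$ is finite.
\item If $\Sigma\subset G/\calP$ is finite and $X\preceq C$ for every $C\in\Sigma$, then $X\preceq G_\Sigma$.
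\item We have $A\preceq B$ if and only if $G_A\cap G_B$ has finite index in $G_A$.
\end{enumerate}
In particular, given any $A\in G/P$, the member $P$ is subordinate (resp.\ duplicated) if and only if $A\preceq B$ (resp.\ $A\sim B$) for some coset $B\neq A$.
\end{lem}
\begin{proof}
We have $x\in BE$ if and only if $x^{-1}B$ meets $E^{-1}$. Hence $X\preceq B$ if and only if $\{x^{-1}B\mid x\in X\}$ is finite, which gives~(i). In~(ii), the tuple $(x^{-1}C)_{C\in\Sigma}$ takes finitely many values as $x$ ranges over $X$, so $X$ lies in finitely many right cosets of $G_\Sigma$. Part~(iii) follows from~(i), because $A=G_Aa\sim G_A$ for $a\in A$.
\end{proof}

\begin{lem}\label{lem:f2}
For every map of pairs $f$, the function $f_2$ is controlled over $f_1$.
\end{lem}
\begin{proof}
Let $A$ be a coset and let $a\in A$. For $g\in G$ we have $f_1(ga)\in f_2(gA)M$. Hence the coset $f_1(g)^{-1}f_2(gA)$ meets the finite set $D_{f_1}(f_1,a)M^{-1}$.
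\end{proof}

\begin{lem}\label{lem:moved}
Let $(f,r)$ be a coarse retraction of pairs as in Definition~\ref{defn:retraction}. Then every moved subgroup is subordinate. If $(f,r)$ is two-sided, then moreover:
\begin{enumerate}[label=\enum]
\item Every moved subgroup is duplicated;
\item The function $f_2$ is finite-to-one;
\item If $P\in\calP$ and $f_2(1P)\in H/Q$, then there is a coarse retraction of groups $P\to Q\to P$.
\end{enumerate}
\end{lem}
\begin{proof}
The composite $rf$ is a map of pairs whose first component is close to the identity. So there is a finite set $E\subset G$ with $A\subset r_2f_2(A)E$ for all $A$. In the two-sided case, we can arrange that also $r_2f_2(A)\subset AE$ for all $A$. The first claim and~(i) now follow from Lemma~\ref{lem:cosets}.

For~(ii), fix $B\in H/\calQ$ and $x\in r_2(B)$. Every $A$ with $f_2(A)=B$ meets the finite set $xE^{-1}$.

For~(iii), write $f_2(1P)=hQ$. Then $f_1(P)\preceq hQ$ and $r_1(hQ)\preceq r_2f_2(1P)\preceq P$. Hence there are functions $u\colon P\to Q$ and $v\colon Q\to P$ such that $p\mapsto hu(p)$ is close to $f_1|_P$, and $v$ is close to $y\mapsto r_1(hy)$. Both are bornologous, and $vu$ is close to $r_1f_1|_P$ and hence to $\id_P$.
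\end{proof}

We finish with the two sources of coarse retractions that we need.

\begin{lem}\label{lem:QI}
The following hold:
\begin{enumerate}[label=\enum]
\item Quasi-isometric pairs are two-sided coarse retracts of each other.
\item Let $\calP$ and $\calP'$ be collections in $G$ such that every member of either one is commensurable with a conjugate of a member of the other. Then $\id_G$ extends to two-sided maps of pairs in both directions between $(G,\calP)$ and $(G,\calP')$. If $G$ is finitely generated, then $\id_G$ is a quasi-isometry of pairs. This applies to $\calP'=\calP^\sharp$.
\item Every duplicated member of $\calP^\sharp$ is a member of $\calP$ of infinite index in its commensurator.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $f_1=q$ and let $r_1$ be a quasi-inverse. Choose $f_2$ and $r_2$ so that $\hdist(q(A),f_2(A))<M$ and $\hdist(q(r_2(B)),B)<M$ for all $A$ and $B$. Applying $r_1$ to the second inequality bounds $\hdist(r_2(B),r_1(B))$ uniformly.

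(ii) For $P\in\calP$, Lemma~\ref{lem:cosets} gives $B\in G/\calP'$ with $1P\sim B$. For each $A\in G/P$, choose $g\in A$ and put $f_2(A)=gB$. By translation invariance and finiteness of $\calP$, one finite set $M$ works for all cosets. The other direction is symmetric.

(iii) A member of $\calP^\sharp$ is either self-commensurating, or a member of $\calP$ of infinite index in its commensurator. Let $P\in\calP^\sharp$ be self-commensurating, and let $B=gP'\in G/\calP^\sharp$ have stabiliser commensurable with $P$. Then $P$ is the commensurator of $gP'g^{-1}$ and contains it with finite index. So $P'$ is self-commensurating, and $gP'g^{-1}=P$. By construction $P'$ and $P$ are the same member. Then $g$ normalises $P$, so $g\in P$ and $B=1P$. Thus $P$ is not duplicated.
\end{proof}

\section{Finiteness properties of modules and complexes}

This section contains one algebraic and one topological tool.

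\subsection{Coarse summands}

We use the following standard facts, see \cite[Proposition~1.4]{Bieri} and \cite[Section~VIII.4]{Brown82}.
\begin{itemize}
\item If $0\to K\to F\to N\to0$ is exact, $F$ is finitely generated free, and $m\geq 1$, then $N$ is of type $\sfFP_m$ if and only if $K$ is of type $\sfFP_{m-1}$.
\item If a submodule $N'\subset N$ is of type $\sfFP_m$, then $N$ is of type $\sfFP_m$ if and only if $N/N'$ is. A finite direct sum is of type $\sfFP_m$ if and only if each summand is.
\item The $RG$-module $R[G/P]$ is of type $\sfFP_m$ if and only if $P$ is of type $\sfFP_m(R)$. (This follows from the first fact, since induction from $P$ to $G$ is exact, and preserves and reflects finite generation.)
\end{itemize}
We write $\pd$ for projective dimension, with $\pd 0=-1$.

\begin{defn}
Let $N$ be an $RG$-module, and for $j=1,\dots,s$ let $N_j$ be an $RH_j$-module for some group $H_j$. We call $N$ a \emph{coarse summand of $N_1,\dots,N_s$} if there are coarse retractions of groups $u_j\colon G\to H_j$, $v_j\colon H_j\to G$ and $R$-linear maps
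\[
\varphi_j\colon N\to N_j\ \text{ controlled over }u_j,\qquad \psi_j\colon N_j\to N\ \text{ controlled over }v_j,
\]
such that $\sum_j\psi_j\varphi_j=\id_N$.
\end{defn}

Allowing several groups at once is what makes this notion stable under taking syzygies.

\begin{lem}\label{lem:lift}
Let $F$ be a free $RG$-module and let $\pi\colon N'\to N$ be a surjection of $RH$-modules. Every $R$-linear map $\varphi\colon F\to N$ controlled over $u\colon G\to H$ lifts to an $R$-linear map $\tilde\varphi\colon F\to N'$ controlled over $u$.
\end{lem}
\begin{proof}
Let $\sigma$ be a set-theoretic section of $\pi$. For $g\in G$ and $e$ in an $RG$-basis of $F$, put $\tilde\varphi(ge)=u(g)\,\sigma\bigl(u(g)^{-1}\varphi(ge)\bigr)$, and extend $R$-linearly. This is a lift of $\varphi$. It is controlled by Lemma~\ref{lem:control}~(iv), because $D_u(\tilde\varphi,e)=\sigma(D_u(\varphi,e))$.
\end{proof}

\begin{lem}\label{lem:syzygy}
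Let $N$ be a coarse summand of $N_1,\dots,N_s$. Consider exact sequences
\[
0\to K\to F\xrightarrow{\pi}N\to0,\qquad 0\to K_j\to F_j\xrightarrow{\pi_j}N_j\to0
\]
over $RG$ and $RH_j$, respectively, with $F$ and $F_j$ free. Then $K$ is a coarse summand of $K_1,\dots,K_s,F$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:lift}, the maps $\varphi_j\pi$ and $\psi_j\pi_j$ have controlled lifts $\tilde\varphi_j\colon F\to F_j$ and $\tilde\psi_j\colon F_j\to F$. These restrict to maps between $K$ and $K_j$. The map $\theta=\id_F-\sum_j\tilde\psi_j\tilde\varphi_j$ is controlled over $\id_G$ by Lemma~\ref{lem:control}, and it takes values in $K$ because $\pi\theta=0$. With $\iota\colon K\to F$ the inclusion, we obtain
\[
\id_K=\sum_j\tilde\psi_j|_{K_j}\circ\tilde\varphi_j|_K+\theta\circ\iota.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:summand}
Let $N$ be a coarse summand of $N_1,\dots,N_s$.
\begin{enumerate}[label=\enum]
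\item If every $N_j$ is of type $\sfFP_m$, then so is $N$.
\item If $\pd N<\infty$, then $\pd N\le\max_j\pd N_j$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) We use induction on $m$. Let $Y_j$ be a finite generating set of $N_j$. For $h\in H_j$ and $y\in Y_j$, we have $\psi_j(hy)\in v_j(h)D_{v_j}(\psi_j,y)$. Since the images of the $\psi_j$ span $N$, the finitely many finite sets $D_{v_j}(\psi_j,y)$ generate $N$ over $RG$. This proves the case $m=0$. For $m\ge1$, we may therefore take $F$ and all $F_j$ in Lemma~\ref{lem:syzygy} finitely generated. Then $K_1,\dots,K_s,F$ are of type $\sfFP_{m-1}$. By induction so is $K$, and hence $N$ is of type $\sfFP_m$.

(ii) If all $N_j$ are zero, then so is $N$. Otherwise, suppose that $e=\pd N>\max_j\pd N_j\ge0$. After applying Lemma~\ref{lem:syzygy} $e-1$ times, we may assume that $\pd N=1$ and that all $N_j$ are projective. By adding complements, we may assume that they are free. Choose an exact sequence $0\to K\to F\xrightarrow{\pi}N\to0$ with $F$ free. Then $K$ is projective, and after adding a sufficiently large free module to $K$ and $F$ it is free.

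Lift each $\psi_j$ to a controlled map $\tilde\psi_j\colon N_j\to F$. Then
\[
\rho=\id_F-\sum_j\tilde\psi_j\varphi_j\pi
\]
is an $R$-linear retraction $F\to K$ controlled over $\id_G$. Write $K=\bigoplus_{g\in G}gV$, where $V$ is the $R$-span of an $RG$-basis, and let $p\colon K\to V$ be the projection. Define
\[
\bar\rho(x)=\sum_{g\in G}g\,p\bigl(\rho(g^{-1}x)\bigr)\qquad(x\in F).
\]
The sum is finite. Indeed, $\rho(g^{-1}x)=g^{-1}y$ for some $y$ in the finite set $D_{\id}(\rho,x)$, and for each $y\in K$ we have $p(g^{-1}y)=0$ for almost all $g$. The map $\bar\rho\colon F\to K$ is $RG$-linear and is the identity on $K$. So $N$ is projective, a contradiction.
\end{proof}

Taking trivial modules in~(i) recovers the homological part of Alonso's theorem.

\begin{cor}\label{cor:Alonso}
If there is a coarse retraction of groups $P\to Q\to P$ and $Q$ is of type $\sfFP_m(R)$, then so is $P$.
\end{cor}

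\subsection{Cocompact skeleta}

Fix a family $\calF$ of subgroups of $G$ (non-empty and closed under conjugation and subgroups) and a $G$-set $\Omega$. In this subsection, a \emph{complex} is a $G$-CW-complex that contains $\Omega$ as a set of vertices and whose other cells have stabilisers in $\calF$. Maps and homotopies between complexes are equivariant and relative to $\Omega$. A complex $Y$ is \emph{$k$-connected} (resp.\ a \emph{model}) if $Y^K$ is $k$-connected (resp.\ contractible) for all $K\in\calF$. Here $(-1)$-connected means non-empty. For $\calF=\{1\}$ and $\Omega=G/\calP$, the models are the complexes in the definition of type $\sfF_n$. For $\Omega=\emptyset$, they are the classifying spaces $E_\calF G$.

We use the usual cell-by-cell arguments. If $Y$ is $(k-1)$-connected, then every complex of dimension $\le k$ maps cellularly to $Y$, any two maps to $Y$ from a complex of dimension $\le k-1$ are homotopic, and $Y$ can be made into a model by attaching cells of dimension $>k$.

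The following is a form of Brown's criterion~\cite{Brown87}. A version for families is due to Mart\'inez-Pedroza and S\'anchez Salda\~na~\cite{MS}. We include a proof in order to allow $\Omega\neq\emptyset$.

\begin{lem}\label{lem:Brown}
Let $X$ be a model with cocompact $0$-skeleton and let $n\ge1$. There is a model with cocompact $n$-skeleton if and only if the following holds for $0\le k<n$:
\begin{itemize}
\item[$(*)_k$] Every cocompact $G$-subcomplex $X'\subset X$ lies in a cocompact $G$-subcomplex $X''$ such that, for all $K\in\calF$, every map $S^k\to (X')^K$ is nullhomotopic in $(X'')^K$.
\end{itemize}
\end{lem}
\begin{proof}
Let $Y$ be a model with cocompact $n$-skeleton. Choose cellular maps $a\colon X\to Y$ and $b\colon Y\to X$ and a homotopy $ba\simeq\id_X$. Take $X''$ to contain $b(Y^{(n)})$ and the image of $X'\times[0,1]$ under the homotopy. Then $(*)_k$ follows from cellular approximation, because $(Y^{(n)})^K$ is $(n-1)$-connected.

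Conversely, we construct cocompact $(k-1)$-connected complexes $Y_k$ of dimension $\le k$ for $k\le n$, starting with $Y_0=X^{(0)}$. Given $Y=Y_k$ with $k<n$, choose cellular maps $a\colon Y\to X$ and $b\colon X^{(k)}\to Y$. The restriction of $ba$ to $Y^{(k-1)}\cup\Omega$ is homotopic to the inclusion into $Y$. Choose a cocompact $X'\subset X^{(k)}$ containing $a(Y)$, and choose $X''$ as in $(*)_k$. We may assume that $\dim X''\le k+1$.

We attach two kinds of $(k+1)$-cells to $Y$. We attach one orbit for each orbit of $(k+1)$-cells of $X''$, so that $b$ extends over $X''$. We attach one orbit for each orbit of $k$-cells of $Y$ outside $\Omega$, so that the homotopy extends over $Y$. The resulting complex $Y_{k+1}$ is cocompact, and the inclusion $Y\to Y_{k+1}$ is homotopic to the composite $Y\to X'\subset X''\to Y_{k+1}$. Thus every $k$-sphere in $Y^K$ is nullhomotopic in $Y_{k+1}^K$, and $Y_{k+1}$ is $k$-connected. Finally, extend $Y_n$ to a model by attaching cells of dimension $>n$.
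\end{proof}

For finitely generated groups, parts~(i) and~(iii) of the next lemma are in \cite[Section~3]{LS}. The proof is the classical one.

\begin{lem}\label{lem:F-FP}
For every group pair, the following hold:
\begin{enumerate}[label=\enum]
\item Type $\sfF_n$ implies type $\sfFP_n$;
\item Type $\sfFP_1$ implies type $\sfF_1$;
\item For $n\ge2$, types $\sfF_2$ and $\sfFP_n$ together imply type $\sfF_n$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\calF=\{1\}$, $\Omega=G/\calP$, and $R=\IZ$. Let $Y$ be a cocompact $(k-1)$-connected complex of dimension $\le k$, with $k\ge1$. Its cellular chains give an exact sequence
\[
0\to H_k(Y)\to C_k\to\dots\to C_1\to Z_0\to0,\qquad Z_0=\ker(C_0\to\IZ),
\]
with $C_1,\dots,C_k$ finitely generated free. The quotient $Z_0/\Delta_{G/\calP}\cong C_0/\IZ[G/\calP]$ is finitely generated free, so $Z_0$ has the same finiteness properties as $\Delta_{G/\calP}$. Taking $k=n$ gives~(i). If the pair is of type $\sfFP_n$ and $2\le k<n$, then $H_k(Y)\cong\pi_k(Y)$ is finitely generated over $\IZ G$. It can thus be killed by finitely many free orbits of $(k+1)$-cells, and~(iii) follows by induction.

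For~(ii), the module $\Delta_{G/\calP}$ is generated by finitely many differences of cosets. Attaching one free orbit of edges to $G/\calP$ for each of them gives a cocompact connected graph.
\end{proof}

\section{Quasi-isometry invariance}

Unless stated otherwise, $(f,r)$ denotes a coarse retraction with $f\colon(G,\calP)\to(H,\calQ)$.

\subsection{Homological finiteness properties of group pairs}

We exhibit the two coarse summands announced in the introduction.

\begin{lem}\label{lem:upper}
The module $\Delta_{G/\calP}$ is a coarse summand of $\Delta_{H/\calQ}$ and the modules $R[G/P]$, where $P$ ranges over the moved members of $\calP$.
\end{lem}
\begin{proof}
The linear extensions of $f_2$ and $r_2$ commute with the augmentations. By Lemmas~\ref{lem:control} and~\ref{lem:f2}, they restrict to maps $\varphi\colon\Delta_{G/\calP}\to\Delta_{H/\calQ}$ and $\psi\colon\Delta_{H/\calQ}\to\Delta_{G/\calP}$ controlled over $f_1$ and $r_1$. For moved $P$, let $\varphi_P\colon\Delta_{G/\calP}\to R[G/P]$ be the coordinate projection, which is equivariant, and define
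\[
\psi_P\colon R[G/P]\to\Delta_{G/\calP},\qquad A\mapsto A-r_2f_2(A).
\]
Since $r_1f_1$ is close to $\id_G$, the map $\psi_P$ is controlled over $\id_G$. As $r_2f_2$ fixes the cosets of all other members, we have $\id=\psi\varphi+\sum_P\psi_P\varphi_P$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $(G,\calP)$ be any group pair and let $P\in\calP$ be subordinate. Then $R[G/P]$ is a coarse summand of three copies of $\Delta_{G/\calP}$.
\end{lem}
\begin{proof}
Let $O\subset G/\calP$ be a finite $P$-orbit other than $\{1P\}$. For $A=gP$, the set $gO$ depends only on $A$ and does not contain $A$. Choose $\tau(A)\in gO$.

Consider the graph on $G/\calP$ with edges $\{A,\tau(A)\}$ for $A\in G/P$. Every non-empty finite subgraph has at most as many edges as vertices, and so has a vertex of degree $\le2$. Hence all finite subgraphs are $3$-colourable, and by the de Bruijn--Erd\H{o}s theorem~\cite{dBE} so is the whole graph. We obtain a partition $G/P=\Omega_1\sqcup\Omega_2\sqcup\Omega_3$ with $\tau(\Omega_i)\cap\Omega_i=\emptyset$. Define $\varphi_i\colon R[G/P]\to\Delta_{G/\calP}$ by
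\[
\varphi_i(A)=\begin{cases}A-\tau(A)&\text{if }A\in\Omega_i,\\0&\text{otherwise.}\end{cases}
\]
Let $\psi_i\colon\Delta_{G/\calP}\to R[G/P]$ be the restriction of the coordinate projection $\mathrm{pr}_i$ of $R[G/\calP]$ onto $R[\Omega_i]$. All these maps are controlled over $\id_G$, because
\[
D_{\id}(\varphi_i,1P)\subset\{0\}\cup\{1P-B\mid B\in O\},\qquad D_{\id}(\mathrm{pr}_i,B)\subset\{0,B\}\quad(B\in G/\calP).
\]
Finally, $\psi_i\varphi_i$ is the projection onto $R[\Omega_i]$, so $\sum_i\psi_i\varphi_i=\id$.
\end{proof}

\begin{thm}\label{thm:FP}
Let $n\ge1$.
\begin{enumerate}[label=\enum]
\item In any group pair of type $\sfFP_n(R)$, every subordinate subgroup is of type $\sfFP_{n-1}(R)$.
\item If $(H,\calQ)$ is of type $\sfFP_n(R)$ and every moved $P\in\calP$ is of type $\sfFP_{n-1}(R)$, then $(G,\calP)$ is of type $\sfFP_n(R)$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:summand}~(i) with $m=n-1$ to Lemma~\ref{lem:lower} and to Lemma~\ref{lem:upper}, respectively.
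\end{proof}

Since moved subgroups are subordinate, this proves Theorem~\ref{thm:main} for $\sfX_n=\sfFP_n(R)$.

\subsection{Geometric finiteness properties of group pairs}

Let $U_G$ be the $\Delta$-complex whose $k$-simplices are the tuples
\[
(x_0,\dots,x_k)\in(G\sqcup G/\calP)\times G^k,
\]
with faces given by deleting entries. It is an ordered version of the unicone Rips complex \cite[Definition~4.1]{LS}. It arises from the contractible complex of all tuples in $G$ by attaching one cone on that complex for each coset. Hence $U_G$ is a model for $\calF=\{1\}$ and $\Omega=G/\calP$, and its $0$-skeleton is cocompact. A map of pairs $f$ induces a map $f_*\colon U_G\to U_H$, entry by entry. By Lemmas~\ref{lem:control} and~\ref{lem:f2}, it takes cocompact subcomplexes into cocompact subcomplexes.

\begin{prop}\label{prop:F2}
If $(H,\calQ)$ is of type $\sfF_2$ and every moved $P\in\calP$ is finitely generated, then $(G,\calP)$ is of type $\sfF_2$.
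\end{prop}
\begin{proof}
By Theorem~\ref{thm:FP} and Lemma~\ref{lem:F-FP}, the pair $(G,\calP)$ is of type $\sfF_1$, so $U_G$ satisfies $(*)_0$. By Lemma~\ref{lem:Brown}, it remains to verify $(*)_1$. Let $U_0\subset U_G$ be a cocompact $G$-subcomplex. We enlarge it three times, independently of the loop to be filled.

\emph{Step 1: Avoiding moved cosets.} Since $U_0$ has finitely many orbits of edges, there is a finite set $T\subset G$ with $g\in AT$ for every edge $(A,g)$ of $U_0$ with $A\in G/\calP$. Enlarge $T$ so that it is symmetric and contains $1$ and a generating set of each moved subgroup. Let $U_1$ be generated by $U_0$ and the triangles $(A,g,gt)$ with $A\in G/\calP$, $g\in AT$, and $t\in T$. Each such triangle is a translate of some $(1P,s,st)$ with $s,t\in T$, so $U_1$ is cocompact.

Suppose that an edge loop in $U_0$ passes through a coset $A$ of a moved subgroup $P$, along the edges $(A,g)$ and $(A,g')$. Since $T$ is symmetric and contains generators of $P$, there is a sequence $g=g_0,\dots,g_l=g'$ in $AT$ with $g_i^{-1}g_{i+1}\in T$. The triangles $(A,g_i,g_{i+1})$ homotope this passage to the path $g_0,\dots,g_l$. Thus every non-constant edge loop in $U_0$ is freely homotopic in $U_1$ to an edge loop $\gamma$ all of whose vertices in $G/\calP$ are fixed by $r_2f_2$.

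\emph{Step 2: Comparing $\gamma$ with $r_*f_*\gamma$.} Put $w=r_1f_1$. Let $U_2$ be generated by $U_1$ and the triangles
\[
(g,g',w(g')),\qquad (g,w(g),w(g')),\qquad (A,g,w(g)),
\]
where $(g,g')$ and $(A,g)$ range over the edges of $U_1$, with $g,g'\in G$ and $A\in G/\calP$. Since $w$ is close to $\id_G$, the complex $U_2$ is cocompact. These triangles form a free homotopy from $\gamma$ to $r_*f_*\gamma$, in which each vertex $g$ travels along $(g,w(g))$ and the cosets on $\gamma$ stay fixed.

\emph{Step 3: Filling.} By $(*)_1$ for $U_H$, all loops in $f_*(U_1)$ are nullhomotopic in one cocompact subcomplex $Z\subset U_H$. Let $U_3\subset U_G$ be a cocompact subcomplex containing $U_2$ and $r_*(Z)$. Then $r_*f_*\gamma$ is nullhomotopic in $U_3$. Hence so is every loop in $U_0$.
\end{proof}

\begin{thm}\label{thm:F}
Theorem~\ref{thm:main} holds for $\sfX_n=\sfF_n$.
\end{thm}
\begin{proof}
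Condition~(i) implies~(ii) by Lemma~\ref{lem:F-FP}~(i) and Theorem~\ref{thm:FP}~(i), and~(ii) implies~(iii) by Lemma~\ref{lem:moved}. Assume~(iii). Then $(G,\calP)$ is of type $\sfFP_n$ by Theorem~\ref{thm:FP}~(ii). If $n=1$, we conclude by Lemma~\ref{lem:F-FP}~(ii). If $n\ge2$, the moved subgroups are finitely generated, and we conclude by Proposition~\ref{prop:F2} and Lemma~\ref{lem:F-FP}~(iii).
\end{proof}

\subsection{Two-sided retracts and quasi-isometries}

For two-sided retractions, the peripheral subgroups of $G$ inherit finiteness properties from those of $H$. This gives sharper statements.

\begin{thm}\label{thm:two-sided}
Let $n\ge1$ and let $(G,\calP)$ be a two-sided coarse retract of a pair $(H,\calQ)$ of type $\sfX_n$. Then:
\begin{enumerate}[label=\enum]
\item The pair $(G,\calP)$ is of type $\sfX_n$ if and only if every duplicated $P\in\calP$ is of type $\sfFP_{n-1}(R)$;
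\item The pair $(G,\calP^\sharp)$ is of type $\sfX_n$;
\item If $H$ is of type $\sfFP_{n-1}(R)$, then $(G,\calP)$ is of type $\sfX_n$. If it is not, then the pair $(H,\calQ\sqcup\calQ)$, in which every member is listed twice, is not of type $\sfX_n$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Moved subgroups are duplicated by Lemma~\ref{lem:moved}, and duplicated subgroups are subordinate. So the claim follows from Theorem~\ref{thm:main}.

(ii) By Lemma~\ref{lem:QI}~(ii), the pair $(G,\calP^\sharp)$ is also a two-sided coarse retract of $(H,\calQ)$. By~(i) and Lemma~\ref{lem:QI}~(iii), it suffices to show that every $P\in\calP$ of infinite index in its commensurator is of type $\sfFP_{n-1}(R)$. For such $P$, infinitely many $A\in G/P$ satisfy $A\sim 1P$. For each of them,
\[
f_2(A)\sim f_1(A)\sim f_1(P)\sim f_2(1P).
\]
Since $f_2$ is finite-to-one, we have $f_2(A)\ne f_2(1P)$ for some such $A$. Hence the member $Q\in\calQ$ with $f_2(1P)\in H/Q$ is duplicated. It is of type $\sfFP_{n-1}(R)$ by Theorem~\ref{thm:FP}~(i). So is $P$, by Lemma~\ref{lem:moved}~(iii) and Corollary~\ref{cor:Alonso}.

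(iii) The left-hand term of the exact sequence
\[
0\to\Delta_{H/\calQ}\to R[H/\calQ]\to R\to0
\]
is of type $\sfFP_{n-1}$. Hence $H$ is of type $\sfFP_{n-1}(R)$ if and only if all $Q\in\calQ$ are. If they are, then so are all $P\in\calP$, by Lemma~\ref{lem:moved}~(iii) and Corollary~\ref{cor:Alonso}, and~(i) applies. If they are not, then Theorem~\ref{thm:FP}~(i) rules out type $\sfX_n$ for $(H,\calQ\sqcup\calQ)$, all of whose members are duplicated.
\end{proof}

Theorem~\ref{thm:QI} follows by Lemma~\ref{lem:QI}, as $(H,\calQ\sqcup\calQ)$ is quasi-isometric to $(H,\calQ)$. Counterexamples to invariance do not require repetitions or torsion.

\begin{ex}\label{ex:counter}
Let $n\ge3$. Consider the direct product of $n-1$ free groups of rank two and the homomorphism to $\IZ$ sending every standard generator to $1$. Its kernel $Q$, the Stallings--Bieri group, is of type $\sfF_{n-2}$ but not of type $\sfFP_{n-1}$, see~\cite{BB}. Since $Q$ is residually finite, it has a proper finite-index subgroup $P$. Put $G=Q*\IZ$. This group is torsion-free and finitely generated, and it is finitely presented if $n\ge4$.

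The pair $(G,\{Q\})$ is relatively hyperbolic. It is of type $\sfF_m$ for all $m$, since $G$ acts on a tree with vertex set $G/Q$ and one free orbit of edges. By Lemma~\ref{lem:QI}~(ii), it is quasi-isometric to $(G,\{P\})$. In the latter pair $P$ is duplicated, as any coset $yP$ with $y\in Q\smallsetminus P$ shows. By Theorem~\ref{thm:QI}~(i), the pair $(G,\{P\})$ is of type $\sfF_{n-1}$ but not of type $\sfFP_n$.
\end{ex}

\begin{proof}[Proof of Corollary~\ref{cor:answers}]
Part~(i) is Theorem~\ref{thm:QI}~(iii) for $n=2$, because finitely generated groups are of type $\sfFP_1(R)$. Part~(ii) is Example~\ref{ex:counter}. For~(iii), the pair $(G,\calP)$ is quasi-isometric to $(H,\calQ^\sharp)$. If the latter is of type $\sfX_n$, then so is $(G,\calP^\sharp)$ by Theorem~\ref{thm:QI}~(ii). The converse is symmetric.
\end{proof}

\begin{rem}
Two-sidedness is needed in Theorem~\ref{thm:two-sided}. For every subgroup $P\le G$, the pair $(G,\{G,P\})$ is a coarse retract of $(G,\{G\})$, which is of type $\sfF_n$ for all $n$. But $\Delta_{G/\{G,P\}}\cong R[G/P]$, whose finiteness properties are those of $P$.
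\end{rem}

\begin{rem}
Theorem~\ref{thm:main} fails if the set $M$ in Definition~\ref{defn:retraction} may depend on the coset. Let $G=\bigoplus_\IN\mathbb F_2^3$, and for $v\in\mathbb F_2^3$ let $P_v=\bigoplus_\IN\langle v\rangle$. Put
\[
\calP=\{P_{e_1},P_{e_2},P_{e_1+e_2}\},\qquad \calQ=\{P_{e_1},P_{e_2},P_{e_3}\}.
\]
Transposing the two vectors $e_1+e_2$ and $e_3$ in every coordinate defines a bornologous involution of $G$ that interchanges $\calP$ and $\calQ$. Since $gP_v\sim P_v$, it maps each coset of one collection to a set equivalent to a coset of the other. The pair $(G,\calQ)$ is of type $\sfF_1$, because its members generate $G$. The pair $(G,\calP)$ is not of type $\sfFP_1$, because $\Delta_{G/\calP}$ surjects onto the augmentation ideal of the infinitely generated group $G/(P_{e_1}+P_{e_2})$. We do not know whether such examples exist among finitely generated groups.
\end{rem}

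\subsection{Relative cohomological dimension}

Let $\cd_R(G,\calP)=1+\pd\Delta_{G/\calP}$, and let $\vcd_RP$ be the minimum of $\cd_R$ over the finite-index subgroups of $P$. Sauer~\cite{Sauer} proved that quasi-isometric groups of finite cohomological dimension have the same dimension, and Margolis~\cite{Margolis} reproved this using finite displacement maps. Patil~\cite{Patil} obtained a relative version for certain relatively hyperbolic pairs. The following holds for all pairs.

\begin{thm}\label{thm:cd}
Let $(G,\calP)$ be a coarse retract of $(H,\calQ)$ with $\cd_R(G,\calP)<\infty$. Then every subordinate $P\in\calP$ satisfies
\[
1+\vcd_RP\le\cd_R(G,\calP).
\]
Moreover, equality holds for some moved $P$, or $\cd_R(G,\calP)\le\cd_R(H,\calQ)$.
\end{thm}
\begin{proof}
Let $P'\le P$ have finite index and fix a coset $B\ne1P$. The trivial $RP'$-module $R\cdot(1P-B)$ is a direct summand of $\Delta_{G/\calP}$, with retraction given by the coefficient of $1P$. Hence $\cd_RP'\le\pd\Delta_{G/\calP}$, which proves the first claim.

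For each moved $P$, choose a finite-index subgroup $P''$ with $\cd_RP''=\vcd_RP$. Then $\pd R[G/P'']\le\vcd_RP$. The projection $G/P''\to G/P$ is equivariant and finite-to-one, so any section of it is controlled over $\id_G$. We may therefore replace $R[G/P]$ by $R[G/P'']$ in Lemma~\ref{lem:upper}. By Proposition~\ref{prop:summand}~(ii), $\pd\Delta_{G/\calP}$ is at most the maximum of $\pd\Delta_{H/\calQ}$ and the numbers $\vcd_RP$ for moved $P$. Together with the first claim, this proves the second.
\end{proof}

In particular, two quasi-isometric pairs of finite relative cohomological dimension have the same dimension if the quasi-isometry is strong, or if neither has a duplicated member.

\subsection{Bredon finiteness properties for families}

A group $G$ is \emph{of type $\calF$-$\sfF_n$} if some model for $E_\calF G$ has cocompact $n$-skeleton. It is \emph{of type $\calF$-$\sfFP_n$} if the constant module $\underline{\IZ}$ over the orbit category of $\calF$ is of type $\sfFP_n$.

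Let $X$ be a model for $E_\calF G$ with cocompact $0$-skeleton. Lemma~\ref{lem:Brown} characterises type $\calF$-$\sfF_n$ in terms of $X$. Its homological counterpart is the main theorem of Fluch and Witzel~\cite{FW}, applied to the filtration of $X$ by all cocompact subcomplexes containing $X^{(0)}$. It states that $G$ is of type $\calF$-$\sfFP_n$ if and only if the following holds for $0\le k<n$:
\begin{itemize}
\item[$(**)_k$] Every cocompact $G$-subcomplex $X'\subset X$ lies in a cocompact $G$-subcomplex $X''$ such that $\widetilde H_k((X')^K)\to\widetilde H_k((X'')^K)$ is zero for all $K\in\calF$.
\end{itemize}

Let $X_G$ be the $\Delta$-complex whose $k$-simplices are all tuples in $(G/\calP)^{k+1}$. Its $K$-fixed set is the complex of all tuples of $K$-fixed cosets, which is contractible whenever it is non-empty. So $X_G$ is a model for $E_{\calFP}G$ with cocompact $0$-skeleton.

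\begin{defn}\label{defn:saturated}
The collection $\calP$ is \emph{saturated} if for every finite set $\Sigma\subset G/\calP$ with at least two elements, every finite $G_\Sigma$-orbit in $G/\calP$ is a single point.
\end{defn}

Malnormal collections without repetitions are saturated, since then $G_\Sigma$ is trivial. So are collections of root-closed subgroups, that is, subgroups $P$ such that $g^m\in P$ with $m\ge1$ implies $g\in P$. Indeed, if a coset $B$ has finite $G_\Sigma$-orbit, then every element of $G_\Sigma$ has a positive power in $G_B$.

The proof below detects intersections of stabilisers through coarse intersections of cosets. The same principle underlies the coset intersection complex of Abbott and Mart\'inez-Pedroza~\cite{AM}.

\begin{thm}\label{thm:Bredon}
Let $n\ge1$ and let $(G,\calP)$ be a coarse retract of $(H,\calQ)$, where $\calP$ is saturated. If $H$ is of type $\calFQ$-$\sfFP_n$ (resp.\ $\calFQ$-$\sfF_n$), then $G$ is of type $\calFP$-$\sfFP_n$ (resp.\ $\calFP$-$\sfF_n$).
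\end{thm}
\begin{proof}
Fix $0\le k<n$. We deduce $(**)_k$ (resp.\ $(*)_k$) for $X_G$ from the same condition for $X_H$. The functions $f_2$ and $r_2$ induce maps between $X_G$ and $X_H$, which we denote by the same letters. Put $\omega=r_2f_2$, which is controlled over $\id_G$.

Let $X'\subset X_G$ be cocompact. Choose a cocompact subcomplex $Z'\subset X_H$ containing $f_2(X')$, and let $Z''\supset Z'$ be given by the condition for $X_H$. Let $X''$ be the $G$-subcomplex generated by
\begin{itemize}
\item $X'$ and $r_2(Z'')$;
\item the prism simplices $(A_0,\dots,A_i,\omega(A_i),\dots,\omega(A_j))$, for all simplices $(A_0,\dots,A_j)$ of $X'$ and all $i\le j$;
\item the constant tuples $(A,\dots,A)$ of dimension $\le n$.
\end{itemize}
It is cocompact by Lemmas~\ref{lem:control} and~\ref{lem:f2}.

Let $K\in\calFP$ and let $z$ be a reduced $k$-cycle (resp.\ a $k$-sphere) in $(X')^K$. It is carried by a finite subcomplex $W\subset(X')^K$, whose vertex set we call $\Sigma$. If $\Sigma=\{A\}$, then $z$ dies in the $(n-1)$-connected subcomplex of $(X'')^K$ formed by the constant tuples on $A$. So assume that $|\Sigma|\ge2$, and put
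\[
L=G_\Sigma\supset K,\qquad L'=H_{f_2(\Sigma)}\in\calFQ.
\]

We claim that if $L'$ fixes $B\in H/\calQ$, then $L$ fixes $r_2(B)$. We use Lemma~\ref{lem:cosets} throughout. For every $A\in\Sigma$ we have $L\preceq A$, and so $f_1(L)\preceq f_2(A)$. Hence $f_1(L)\preceq L'\preceq B$, and therefore
\[
L\preceq r_1f_1(L)\preceq r_1(B)\preceq r_2(B).
\]
Thus the $L$-orbit of $r_2(B)$ is finite, and the claim follows from saturation.

Now $f_2(z)$ lies in $(Z')^{L'}$ and so dies in $(Z'')^{L'}$. By the claim, $r_2$ maps $(Z'')^{L'}$ into $(X'')^L$, so $\omega(z)$ dies in $(X'')^L$. The claim also shows that $L$ fixes $\omega(\Sigma)$ pointwise. Hence the prism simplices over $W$ lie in $(X'')^L$, where they form a homotopy from the inclusion of $W$ to $\omega|_W$. So $z$ dies in $(X'')^L\subset(X'')^K$.
\end{proof}

\begin{ex}\label{ex:lamplighter}
Let $G=N\rtimes\langle t\rangle$ be the lamplighter group, where $N=\bigoplus_\IZ\IZ/2$ and $t$ acts by the shift. Consider the index-two subgroups
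\[
P=\{c\in N\mid c_0=0\},\qquad Q=\Bigl\{c\in N\Bigm|\sum\nolimits_ic_i=0\Bigr\}.
\]
Each coset $t^jN$ is the union of two cosets of $P$, and also of two cosets of $Q$. All four lie within a Hausdorff distance of $t^jN$ that is independent of $j$. Hence $\id_G$ is a strong quasi-isometry $(G,\{P\})\to(G,\{Q\})$.

The subgroup $Q$ is normal with $G/Q\cong\IZ/2\times\IZ$. So $E(G/Q)$ shows that $G$ is of type $\calF\langle\{Q\}\rangle$-$\sfF_n$ for all $n$. On the other hand, the subgroup $L_m=P\cap t^mPt^{-m}$ fixes exactly the cosets of $P$ that lie in $N\cup t^mN$. In a cocompact subcomplex $X''$ of the complex $X_G$ associated with $\{P\}$, edges change the exponent of $t$ by a bounded amount. For large $m$, the vertices $1P$ and $t^mP$ are therefore not connected in $(X'')^{L_m}$. So $(**)_0$ fails for $X'=X_G^{(0)}$, and $G$ is not of type $\calF\langle\{P\}\rangle$-$\sfFP_1$.
\end{ex}

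\end{document}
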